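\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\bo}{\bar\omega}
\newcommand{\od}{\omega\cdot\partial_\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

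\title[Quasi-linear KdV equations of arbitrary order]{Quasi-periodic solutions of quasi-linear KdV equations of arbitrary order and the arithmetic of the frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct linearly stable quasi-periodic solutions for general quasi-linear Hamiltonian perturbations, quasi-periodic in time, of KdV equations of any odd order on the circle. The direction of the frequency is Diophantine for smooth data and Bruno for analytic data, and the bound on the measure of the excluded parameters is optimal. Conversely, for the fifth-order equation of Sun and Yuan, the Diophantine condition is necessary in the smooth class, and subexponential small divisors are necessary in the analytic class.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

KAM theory for a Hamiltonian PDE becomes harder as the order of the perturbation approaches the order $p$ of the linear part. The diagonal part of an unbounded perturbation cannot be averaged by a transformation close to the identity. One is therefore led to the homological equation
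\begin{equation}\label{hom}
\od v+\ii\mu(\ph)v=g(\ph),\qquad \ph\in\T^\nu,
\end{equation}
in which $\mu$ has large oscillation. Kuksin's estimate \cite{K} for \eqref{hom} covers perturbations of order less than $p-1$, see \cite{BG,KP}. Liu and Yuan \cite{LY} reached the order $p-1$.

Perturbations of order $p$ were treated by Baldi, Berti and Montalto \cite{BBM} for the forced Airy equation, where $p=3$. They make the leading coefficient of the linearized operator constant by a change of the space variable and a reparametrization of time. A translation then removes the time dependence of the mean coefficient of $\partial_x$. When $p\ge5$, translations cannot do the same for $\partial_x^{p-2}$. Sun and Yuan \cite{SY} got around this by combining \cite{BBM} with Kuksin's lemma. They studied
\begin{equation}\label{SY}
u_t+\partial_x^5u+10uu_{xxx}+20u_xu_{xx}+30u^2u_x-6u_{xx}\partial_x^5u-18u_{xxx}\partial_x^4u=\partial_xf(\omega t,x)
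\end{equation}
on $\T=\R/2\pi\Z$, with
\[
\omega=\lambda\bo,\qquad \bo\in\R^\nu,\qquad \lambda\in\Pi=[\tfrac12,\tfrac32].
\]
For Diophantine $\bo$ and small analytic $f$, they found a $C^\infty$ quasi-periodic solution for all $\lambda$ in a set whose measure tends to $1$ as $f\to0$. Later Corsi, Montalto and Procesi \cite{CMP} obtained analytic almost periodic solutions for $p=3$, again under a Diophantine condition. Liouville frequencies were reached by Xu, You and Zhou \cite{XYZ} for a semilinear Schr\"odinger equation.

We ask for which equations such a theorem holds, how many $\lambda$ must be excluded, and which $\bo$ are allowed. Let $d\ge1$, $p=2d+1$, and consider
\begin{equation}\label{eq}
u_t+\partial_x\nabla H(\omega t,u)=0,\qquad
H(\ph,u)=\int_\T \frac12\sum_{j=0}^dc_j(\partial_x^ju)^2+F(\ph,x,u,\dots,\partial_x^du)\,dx .
\end{equation}
Here $F=F(\ph,x,z_0,\dots,z_d)$ and the $c_j$ are real, $c_d=1$, $\nabla$ is the $L^2$ gradient, and integrals over tori are averages. We assume that the linear frequencies $\Omega_k=\sum_jc_jk^{2j+1}$, $k\in\Z$, are pairwise distinct. The main example is $\Omega_k=k^p$.

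A \emph{response solution} is a real function $u\in C^p(\T^{\nu+1})$, with zero mean in $x$, such that
\[
\cF(u):=\od u+\partial_x\nabla H(\ph,u)=0 .
\]
It is \emph{linearly stable} if the zero mean solutions of the linearization of \eqref{eq} at $u(\omega t,x)$ satisfy $\|h(t)\|_{H^b}\le C_b\|h(0)\|_{H^b}$ for all $t\in\R$ and $b\ge0$. For $\xi=(\ell,k)\in\Z^\nu\times\Z$, let $|\xi|$ be the $\ell^1$ norm and $\langle\xi\rangle=1+|\xi|$. Set
\begin{equation}\label{norm}
\|u\|_{s,b}=\sum_\xi e^{s|\xi|}\langle\xi\rangle^b|\hat u_\xi|,\qquad \|u\|_s=\|u\|_{s,0},\qquad
\Delta(K)=1+\max_{0<|\ell|\le K}|\bo\cdot\ell|^{-1}.
\end{equation}
The vector $\bo$ is \emph{Diophantine} if $\Delta(K)\le CK^{\tau_0}$ for some $C,\tau_0>0$. It is \emph{Bruno} if $\int_1^\infty K^{-2}\ln\Delta(K)\,dK<\infty$.

\begin{thm}\label{main}
In each of the following cases there is a constant $C$, independent of $F$ and of $\ep>0$, and there is a closed set $\Pi_F\subset\Pi$ with
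\[
|\Pi\setminus\Pi_F|\le C\ep,
\]
such that \eqref{eq} has a response solution $u$ for every $\lambda\in\Pi_F$.

\textup{(a)} The vector $\bo$ is Diophantine and $\|F\|_{C^q(\T^{\nu+1}\times[-1,1]^{d+1})}\le\ep$, where $q=q(\nu,d,\tau_0,r)$ and $r\ge p$ is any given integer. Then $\|u\|_{C^r}\le1$. If moreover $F\in C^\infty$, then $u$ is $C^\infty$ and linearly stable.

\textup{(b)} The vector $\bo$ is Bruno, $0<s\le1$, and $F$ is holomorphic with $|F|\le\ep$ for $|\im\ph_i|,|\im x|<s$, $|z_j|<1$. Then $u$ is analytic and linearly stable, and $\|u\|_{s/8}\le1$.
\end{thm}

\begin{coro}\label{forced}
Let $F=P(\ph,x,z)-f(\ph,x)z_0$, where $P=O(|z|^3)$ is fixed. Suppose that $P$ is smooth near $z=0$ in case \textup{(a)}, and holomorphic and bounded for $|\im\ph_i|,|\im x|<s$ and small $z$ in case \textup{(b)}. If $f$ has size at most $\ep$ in the corresponding norm, then the conclusions of Theorem \ref{main} hold with $|\Pi\setminus\Pi_F|\le C\sqrt\ep$, and the norm of $u$ is at most $\sqrt\ep$.
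\end{coro}

Equation \eqref{SY} is the case $\Omega_k=k^5$, $P=-5z_0z_1^2+\frac52z_0^4-z_2^3$, so Corollary \ref{forced} contains the theorem of \cite{SY}. The next result, applied with $\ep'=\ep$ and with $\ep'=1$, shows that both measure bounds are optimal. In particular $\Pi_F$ cannot in general have full measure.

\begin{thm}\label{sharp}
Let $\bo\neq0$. There are $\psi=\cos(\ell\cdot\ph+kx)$, $\lambda_0\in(\frac12,\frac32)$ and $c>0$ with the following property. If $F=\psi\,(\ep z_0+\ep'z_0^3)$ with $\ep,\ep'>0$, and $|\lambda-\lambda_0|<c\sqrt{\ep\ep'}$, then \eqref{eq} has no response solution of any size.
\end{thm}

We turn to the arithmetic of $\bo$. The linear equation $\od u+\partial_x^pu=\partial_xf$ is solvable for almost every $\lambda$, whatever $\bo$ is. One might therefore hope to drop the arithmetic hypothesis, but this is impossible. Let $\Omega_k=k^p$ and $F=P(z)-f(\ph,x)z_0$, with $P=O(|z|^3)$ real analytic near $0$. We assume that the equation is quasi-linear in the following sense.

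\medskip
\noindent\textbf{(Q)} For some real trigonometric polynomial $v(x)$ of zero mean, the function
\[
\fm(\theta)=\Big(\int_\T\big(1+P_{z_dz_d}(\theta v,\dots,\theta\partial_x^dv)\big)^{-1/p}dx\Big)^{-p}
\]
is not constant near $\theta=0$.

\medskip
Equation \eqref{SY} satisfies (Q), since $v=\cos x$ gives $\fm(\theta)=1-\frac{54}5\theta^2+O(\theta^4)$. Put $r_*=14\nu+4p+28$. Let $\cS(f,s',\gamma)$ be the set of $\lambda\in\Pi$ for which there is a response solution with $\|u\|_{s',r_*}\le\gamma$.

\begin{thm}\label{nec}
Assume \textup{(Q)} and $\bo\ne0$. There is $C$ such that the following holds for all small $\gamma>0$.

\textup{(a)} If $\bo$ is not Diophantine, there are $f_j\to0$ in $C^\infty$ with $|\cS(f_j,0,\gamma)|\le C\gamma$.

\textup{(b)} Suppose that $|\bo\cdot\ell|\le e^{-\vartheta|\ell|}$ for some $\vartheta>0$ and infinitely many $\ell$. Then there is $s>0$, independent of $\gamma$, such that for every $s'>0$ there are $f_j$ with $\|f_j\|_s\to0$ and $|\cS(f_j,s',\gamma)|\le C\gamma$.

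\textup{(c)} If $|\bo\cdot\ell|\le\exp(-e^{\vartheta|\ell|})$ for some $\vartheta>0$ and infinitely many $\ell$, then \textup{(b)} also holds with $s'=0$.
\end{thm}

Together with Corollary \ref{forced}, part (a) settles the smooth case.

\begin{coro}\label{iff}
For equation \eqref{SY} and $\bo\neq0$, the following are equivalent.

\textup{(i)} The vector $\bo$ is Diophantine.

\textup{(ii)} For all $r$ and all $\gamma>0$, the set of $\lambda\in\Pi$ admitting a response solution with $\|u\|_{C^r}\le\gamma$ has measure tending to $1$ as $f\to0$ in $C^\infty$.
\end{coro}

To our knowledge, Theorems \ref{main}(b) and \ref{nec} are new even for $p=3$. Two questions are left open. In the analytic class, we do not treat vectors that fail the Bruno condition but satisfy $\ln\Delta(K)=o(K)$; see \cite{BF} for the analogous gap in finite dimensions. Also, the cubic term in Theorem \ref{sharp} depends on time, and we do not claim that $\sqrt\ep$ is optimal for the particular equation \eqref{SY}.

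Theorem \ref{main} is proved by a single iteration, which corrects the solution, the coordinates and the diagonalizing operator together. The changes of variables come from \cite{BBM}, and their combination with \eqref{hom} comes from \cite{SY}. As in \cite{CFP,CMP}, we apply them to the nonlinear equation at every step. When the mean of $\mu$ is large we solve \eqref{hom} by a change of time, a device described by Wu and Yuan \cite{WY}, who refer to earlier work for it. Smooth data are handled by analytic approximation, as in \cite{S}. The proof of Theorem \ref{nec}, in Section \ref{sec:nec}, uses no iteration.

\section{Functional setting}\label{sec:fun}

In Sections \ref{sec:fun}--\ref{sec:meas} and \ref{sec:tech} we fix $\gamma\in(0,1]$. All objects except the densities $F$ are families depending on $\lambda$ in a closed set $\Lambda\subset\Pi$. For a scalar family put $|y|_\gamma=\sup_\Lambda|y|+\gamma\Lip_\Lambda(y)$, and replace $|\hat u_\xi|$ by $|\hat u_\xi|_\gamma$ in \eqref{norm}. In the lemmas, the constants $C,c>0$ depend only on $\nu,d,c_j,\bo$ and on regularity indices, and the exponents $\kappa\ge1$ depend only on $\nu,d$.

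For $b\ge0$, $\|\cdot\|_{s,b}$ is a Banach algebra norm. Let $T_K$ be the truncation to the modes $|\ell|\le K$, let $[\,\cdot\,]$ be the average in $\ph$, and let $\partial_{\bo}=\bo\cdot\partial_\ph$. The inverses $\partial_{\bo}^{-1}$ and $\partial_x^{-1}$ are taken to vanish on the modes $\ell=0$ and $k=0$ respectively. For $0<\sigma\le s\le1$,
\begin{equation}\label{cauchy}
\|u\|_{s-\sigma,b}\le C\sigma^{-b}\|u\|_s,\quad
\|u-T_Ku\|_{s-\sigma}\le e^{-K\sigma}\|u\|_s,\quad
\|\partial_{\bo}^{-1}T_Ku\|_s\le\Delta(K)\|u\|_s .
\end{equation}
Let $\T_s$ be the complex strip on which all imaginary parts are at most $s$ in modulus. Let $\|u\|_{C^b_s}$ be the supremum on $\T_s$ of $|\cdot|_\gamma$ of the derivatives of $u$ of order at most $b$. The usual estimate of Fourier coefficients gives, uniformly in $s$,
\begin{equation}\label{emb}
\|u\|_{C_s^b}\le\|u\|_{s,b}\le C\|u\|_{C_s^{b+\nu+2}} .
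\end{equation}

\subsection{Matrices depending on the angles}
An operator $A(\ph)$ on functions of zero mean in $x$ has a matrix $(A_{jk}(\ph))_{j,k\ne0}$ in the basis $e^{\ii kx}$. Let $D=-\ii\partial_x$, and set
\[
|A|_{\rho;s,b}=\sum_{\xi=(\ell,h)}e^{s|\xi|}\langle\xi\rangle^b\sup_{j-k=h}|k|^{-\rho}|\hat A_{jk}(\ell)|_\gamma,\qquad |A|_{\rho;s}=|A|_{\rho;s,0}.
\]
Since $|j|\le|k|(1+|j-k|)$ for $j,k\neq0$, we have
\begin{equation}\label{alg}
\begin{gathered}
|AA'|_{\rho+\rho';s,b}\le|A|_{\rho;s,b}|A'|_{\rho';s,b+|\rho|},\qquad
|[D^p,A]|_{p-2;s}\le p|A|_{-1;s,p},\\
\|Ah\|_s\le|A|_{\rho;s}\|h\|_{s,\rho}\quad(\rho\ge0).
\end{gathered}
\end{equation}
In particular $|\cdot|_{0;s,b}$ is a Banach algebra norm.

\subsection{Hamiltonian operators}
We call $A$, and also $\od+A$, \emph{Hamiltonian} if $D^{-1}A$ is skew-Hermitian for real $\ph$. The diagonal entries of $A$ are then imaginary. An example is $\partial_xG$ with $G$ symmetric. An invertible $\Psi$ is \emph{symplectic} if $\Psi^\dagger D^{-1}\Psi=D^{-1}$, where $\dagger$ denotes the adjoint. The exponential of a bounded Hamiltonian matrix is symplectic. Conjugation by a symplectic $\Psi$ preserves Hamiltonian operators, because
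\[
D^{-1}\Psi^{-1}(\od\Psi+A\Psi)=\Psi^\dagger D^{-1}(\od\Psi)+\Psi^\dagger D^{-1}A\Psi
\]
is skew-Hermitian. We do not require $\Psi$ to preserve real functions.

\section{The regularization of the linearized operator}\label{sec:reg}

\subsection{Changes of the space and time variables}
Consider the diffeomorphisms of $\T^{\nu+1}$ of the form
\[
\Phi(\ph,x)=(\ph+\bo\alpha(\ph),\,x+\beta(\ph,x)),
\]
with $\alpha,\beta$ real. They form a group. We measure $\Phi-\Phi'$ by the sum of the norms of $\alpha-\alpha'$ and $\beta-\beta'$. Put
\[
J_\Phi=1+\partial_{\bo}\alpha,\qquad \cA_\Phi u=(1+\beta_x)\,u\circ\Phi,\qquad \cF_{F,\Phi}(U)=J_\Phi\,\cA_\Phi\cF(\cA_\Phi^{-1}U).
\]
The operator $\cA_\Phi$ preserves zero mean in $x$. Also $\cA_{\Phi\circ\phi}=\cA_\phi\cA_\Phi$ and $J_{\Phi\circ\phi}=J_\phi\,(J_\Phi\circ\phi)$. For $U=\cA_\Phi u$ the chain rule gives
\[
\od U=J_\Phi\cA_\Phi(\od u)+\partial_x\big((\od\beta)\,u\circ\Phi\big),\qquad \cA_\Phi\partial_xg=\partial_x(g\circ\Phi).
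\]
Hence $\cF_{F,\Phi}(U)=\od U+\partial_x\nabla H_\Phi(\ph,U)$, where
\begin{equation}\label{HPhi}
H_\Phi=\int_\T J_\Phi(1+\beta_x)\Big(\frac12\sum_jc_jz_j^2+F(\Phi,z)\Big)-\frac{\od\beta}{2(1+\beta_x)}U^2\,dx
\end{equation}
and $z_j=\big((1+\beta_x)^{-1}\partial_x\big)^j\big(U/(1+\beta_x)\big)=(\partial_x^ju)\circ\Phi$.

To a triple $(F,\Phi,U)$ we attach the residual $Z=\cF_{F,\Phi}(U)$ and the linearized operator $\cL=\od+\partial_xG$. Here $G$ is the Hessian of $H_\Phi$ at $U$. It is a real symmetric differential operator with leading term $aD^{2d}$, where
\begin{equation}\label{lead}
a=J_\Phi(1+\beta_x)^{-p}\big(1+F_{z_dz_d}(\Phi,z)\big).
\end{equation}
If $a$ does not depend on $x$, then $G-aD^{2d}$ is real and symmetric, so its order is even. In that case
\begin{equation}\label{LQ}
\cL=\od+\ii a(\ph)D^p+Q,
\end{equation}
where $Q=\partial_x(G-aD^{2d})$ has order at most $p-2$.

\subsection{Straightening the leading coefficient}
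Suppose that $a$ is close to $1$. For $K\ge1$ define
\begin{equation}\label{hat}
\fm=\Big(\int_\T a^{-1/p}dx\Big)^{-p},\qquad
\hat\beta=\partial_x^{-1}\big((\fm/a)^{1/p}-1\big),\qquad
\hat\alpha=[\fm]^{-1}\partial_{\bo}^{-1}T_K\fm .
\end{equation}
The map $\hat\phi=(\ph+\bo\hat\alpha,x+\hat\beta)$ satisfies $a(1+\hat\beta_x)^p=\fm$ and $J_{\hat\phi}=T_K\fm/[\fm]$. Suppose that it is a diffeomorphism, and let $\phi$ be its inverse. By \eqref{lead} and the composition rules, the triple $(F,\Phi_+,U_+)=(F,\Phi\circ\phi,\cA_\phi U)$ satisfies
\begin{equation}\label{plus}
\begin{gathered}
\alpha_+=(\alpha-\hat\alpha)\circ\phi,\qquad \beta_+=(\beta-\hat\beta)\circ\phi,\qquad U_+=\frac{U}{1+\hat\beta_x}\circ\phi,\\
Z_+=\frac{Z}{J_{\hat\phi}(1+\hat\beta_x)}\circ\phi,\qquad
a_+=[\fm]+[\fm]\,\frac{\fm-T_K\fm}{T_K\fm}\circ\phi .
\end{gathered}
\end{equation}
In particular $a_+$ does not depend on $x$.

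\subsection{Estimates on $\cL$}
Fix $b_0=p+\nu+8$. Let $\|F\|_{\cD_s}$ be the $C^{b_0}$ norm of a real holomorphic density on the convex set
\[
\cD_s=\{|\im\ph_i|,\,|\im x|,\,|\im z_j|\le2s,\ \ |\re z_j|\le\tfrac12\}.
\]

\begin{lemma}\label{reg}
Let $0<s\le1$. Let $(F,\Phi,U)$ be a real triple with $\|F\|_{\cD_s}\le\gamma$ and $\|\Phi-\id\|_{s,b_0}+\|U\|_{s,b_0}\le c$, and let $(F',\Phi',U')$ be another one. Then
\begin{equation}\label{reg1}
\|a'-a\|_s\le C\big(\|F'-F\|_{\cD_s}+\|\Phi'-\Phi\|_{s,b_0}+\gamma\|U'-U\|_{s,b_0}\big).
\end{equation}
If $a$ and $a'$ do not depend on $x$, then $|Q'-Q|_{p-2;s}$ obeys the same bound. If $\Phi'=\Phi$, then
\begin{equation}\label{reg2}
\|Z'-Z-\cL(U'-U)\|_s\le C\big(\|F'-F\|_{\cD_s}+\gamma\|U'-U\|_{s,b_0}^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $(\Phi,z)$ in \eqref{HPhi} is real at real points. For small $c$ it is $2$-Lipschitz on $\T_s$ in the maximum norm, and $|z_j|\le\frac12$. So it takes $\T_s$ into $\cD_s$. The same holds along the segment joining the two triples.

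By \eqref{HPhi}, $Z$ and each coefficient of $G$ is a sum of two terms. The first is a polynomial in $\lambda$, $(1+\beta_x)^{-1}$ and the derivatives of $\alpha,\beta,U$ of order at most $p+1$. It is linear in $U$ in the case of $Z$, and independent of $U$ in the case of $G$. The second is linear in the derivatives of $F$ of order at most $d+2$ at $(\Phi,z)$, with polynomials in the same quantities as coefficients. Only the second term contributes to $\partial_UG$ and $\partial_U^2Z$, so these are $O(\gamma)$.

Taylor's formula along the segment, in the norm $C_s^{\nu+3}$, and \eqref{emb} now give \eqref{reg2}. They also bound the norm $\|\cdot\|_{s,1}$ of each coefficient of $G'-G$ by the right side of \eqref{reg1}. Finally, $|\partial_x\circ g\partial_x^j|_{p-2;s}\le\|g\|_{s,1}$ for $j\le p-3$, which gives the bound on $Q'-Q$.
\end{proof}

\section{KAM step}\label{sec:kam}

\subsection{The equation with a large variable coefficient}
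The following version of Kuksin's lemma needs no Diophantine condition on $\bo$. Its loss is polynomial when $\sigma$ is comparable to $s$.

\begin{lemma}\label{kuk}
Let $0<20\sigma\le s\le1$ and $w\ge w_0>0$. Let $\mu=\bar\mu+\partial_{\bo}A$, where $\bar\mu$ and $A(\ph)$ are real families with $|\bar\mu|\ge w/2$, $\Lip(\bar\mu)\le w$, $\|A\|_{s,1}\le w^{1-1/p}$ and
\[
|\omega\cdot\ell+\bar\mu|\ge\gamma\sigma w\langle\ell\rangle^{-\nu-2}\qquad(\ell\in\Z^\nu).
\]
If $\|g\|_s<\infty$, then \eqref{hom} has a unique smooth solution. It satisfies, with $C$ depending also on $w_0$,
\[
\|v\|_{s-3\sigma}\le C\sigma^{-\kappa}e^{(s/\sigma)^p}(\gamma w)^{-1}\|g\|_s .
\]
\end{lemma}

\begin{proof}
We have $|(\omega\cdot\ell+\bar\mu)^{-1}|_\gamma\le C\langle\ell\rangle^{2\nu+5}/(\gamma\sigma^2w)$. So $\od+\ii\bar\mu$ can be inverted with a loss $\sigma$ of width and a factor $C\sigma^{-\kappa}/(\gamma w)$. The substitution $v=e^{-\ii A/\lambda}v'$ turns \eqref{hom} into $(\od+\ii\bar\mu)v'=e^{\ii A/\lambda}g$. This proves existence and uniqueness.

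Let $C'$ be a large constant. If $w^{1/p}\le C's/\sigma$, the estimate follows from
\[
\|e^{\pm\ii A/\lambda}\|_s^2\le e^{C(s/\sigma)^{p-1}}\le Ce^{(s/\sigma)^p}.
\]
If $w^{1/p}>C's/\sigma$, then $\|\bo_iA/\bar\mu\|_{s,1}\le Cw^{-1/p}\le\sigma/(4s)$. So Lemma \ref{comp} applies to $\phi(\ph)=\ph+\bo A/\bar\mu$, and $\|\mu/\bar\mu-1\|_s\le\frac14$. We have $\od(v'\circ\phi)=(\mu/\bar\mu)\,(\od v')\circ\phi$. Hence the substitution $v=v'\circ\phi$ turns \eqref{hom} into
\[
(\od+\ii\bar\mu)v'=(g\bar\mu/\mu)\circ\phi^{-1}.
\]
Each of the two compositions costs $\sigma$ in width and a factor $C\sigma^{-\kappa}$.
\end{proof}

\subsection{One step of the iteration}

\begin{defi}
A \emph{state} of width $s$ for $F$ consists of real families $\Phi$, $U$, $m$, $r_k$, $A_k(\ph)$ ($k\ne0$) and a symplectic family $\Psi$. We require that $U$ have zero mean in $x$, and that the coefficient $a$ of $(F,\Phi,U)$ not depend on $x$. Put $r_0=A_0=0$ and
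\[
\bar\mu_k=\Omega_k+mk^p+r_k,\qquad \mu_k=\bar\mu_k+\partial_{\bo}A_k,\qquad \cN=\od+\ii\diag(\mu_k).
\]
Define the real function $\tilde m(\ph)$ and the Hamiltonian matrix $R$ by
\begin{equation}\label{state}
a=1+m+\tilde m,\qquad \Psi^{-1}\cL\Psi=\cN+\ii\tilde mD^p+R .
\end{equation}
The \emph{error} and the \emph{size} of the state are
\begin{gather*}
\cE=\max\big\{(\|Z\|_s/\gamma)^{1/2},\ (\|\tilde m\|_s/\gamma)^{1/2},\ |R|_{p-2;s}/\gamma\big\},\\
W=\|U\|_{s,b_0}+|\Psi-I|_{-1;s,b_0}+\frac1\gamma\Big(\|\Phi-\id\|_{s,b_0}+|m|_\gamma+\sup_{k\neq0}\frac{|r_k|_\gamma+\|A_k\|_{s,1}}{|k|^{p-2}}\Big).
\end{gather*}
The \emph{distance} between two states is given by the same norms of the differences.
\end{defi}

For integers $j\ne k$ put $w_{jk}=|\Omega_j-\Omega_k|$. Since $p$ is odd, $(j^p-k^p)/(j-k)$ is a positive definite form of degree $p-1$. It dominates the other terms of $(\Omega_j-\Omega_k)/(j-k)$, except for finitely many pairs, and for these $w_{jk}\neq0$. Thus
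\begin{equation}\label{gap}
w_{jk}\ge c|j^p-k^p|,\qquad w_{jk}\ge c(|j|+|k|)^{p-1}.
\end{equation}
For small $W$ it follows that
\begin{equation}\label{freq}
|\bar\mu_j-\bar\mu_k-(\Omega_j-\Omega_k)|_\gamma\le\gamma w_{jk}/8,\qquad \|A_j-A_k\|_{s,1}\le w_{jk}^{1-1/p}.
\end{equation}
Given $\sigma$, let $\Lambda_+$ be the closed set of $\lambda\in\Lambda$ such that
\begin{equation}\label{mel}
|\omega\cdot\ell+\bar\mu_j-\bar\mu_k|\ge\gamma\sigma w_{jk}\langle\ell\rangle^{-\nu-2}\qquad(\ell\in\Z^\nu,\ j,k\in\Z,\ j\ne k).
\end{equation}

\begin{lemma}\label{step}
There are $\kappa,c_*,C_*$ with the following property. Let $0<20\sigma\le s\le1$, $K\ge1$ and $\|F\|_{\cD_s},\|F_+\|_{\cD_s}\le\gamma$. Consider a state of width $s$ for $F$ on $\Lambda$, and put
\[
B=\sigma^{-1}\Delta(K)e^{(s/\sigma)^p},\qquad
\eta=\cE+\big(\|F_+-F\|_{\cD_s}/\gamma\big)^{1/3}+e^{-K\sigma}.
\]
If $W\le c_*$ and $B^\kappa\eta\le c_*$, then there is a state of width $s-10\sigma$ for $F_+$ on $\Lambda_+$. At this width, its distance from the old state is at most $C_*B^\kappa\eta$, and its error is at most $C_*B^\kappa\eta^{3/2}$.
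\end{lemma}

\begin{proof}
The subscript $(i)$ stands for the width $s-i\sigma$, and $y\lessdot y'$ means $y\le CB^\kappa y'$. We increase $\kappa$ finitely many times and impose the hypothesis with its final value. So any quantity $\lessdot\eta$ is as small as we wish. As in \eqref{cauchy}, passing from $(i)$ to $(i+1)$ gains any fixed polynomial weight. Note that $|\Psi^{\pm1}|_{0;s,b_0}\le2$.

\smallskip
\textbf{Part 1: Homological equations.} Let $R^o=R-\diag R$. We solve
\[
\cN y=-\Psi^{-1}Z,\qquad [\cN,X]=-R^o,\qquad \diag X=0 .
\]
The equations for $y_k$ and $X_{jk}$ have the form \eqref{hom}, with $\mu=\mu_k-\mu_0$ and $\mu=\mu_j-\mu_k$. By \eqref{gap}--\eqref{mel}, Lemma \ref{kuk} applies with $w=w_{k0}$ and $w=w_{jk}$. Since $\|R_{jk}\|_s\le\gamma\eta|k|^{p-2}e^{-s|j-k|}$, it gives $\|X_{jk}\|_{(3)}\lessdot\eta|k|^{-1}e^{-s|j-k|}$. Summing over the Fourier modes, we obtain
\begin{equation}\label{yX}
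\|y\|_{(4)}\lessdot\eta^2,\qquad |X|_{-1;(4)}\lessdot\eta .
\end{equation}
The functions $X_{jk}/j$ and $-\overline{X_{kj}}/k$ solve the same equation, because $R$ is Hamiltonian and the $\mu_k$ are real. By uniqueness, $X$ is Hamiltonian. Hence $\Psi_+=\Psi e^X$ is symplectic, and $|\Psi_+-\Psi|_{-1;(4)}\lessdot\eta$.

\smallskip
\textbf{Part 2: New approximate solution.} Let $h=\re(\Psi y)$, the real part being taken on the real torus. The operator $\cL$ and the function $Z$ are real, so \eqref{state} gives
\[
Z+\cL h=\re\big(\Psi(\ii\tilde mD^p+R)y\big).
\]
Thus $\|Z+\cL h\|_{(5)}\lessdot\gamma\eta^3$. By Lemma \ref{reg}, the residual and the leading coefficient of $(F_+,\Phi,U+h)$ satisfy
\[
\|Z'\|_{(5)}\lessdot\gamma\eta^3,\qquad \|a'-1-m\|_{(5)}\lessdot\gamma\eta^2 .
\]

\smallskip
\textbf{Part 3: New coordinates.} Apply \eqref{hat} to this triple, and set $m_+=[\fm]-1$. Expanding in power series around the constant $1+m$ and using \eqref{cauchy}, we get
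\[
\|\fm-1-m\|_{(5)}+\|\hat\alpha\|_{(5)}+\|\hat\beta\|_{(5)}\lessdot\gamma\eta^2,\qquad \|\fm-T_K\fm\|_{(6)}\lessdot\gamma\eta^3 .
\]
So Lemma \ref{comp} applies to $\hat\phi$ at width $(6)$. Define $\Phi_+,U_+$ by \eqref{plus}, with $U+h$ and $Z'$ in place of $U$ and $Z$. Then $\tilde m_+=a_+-[\fm]$, and
\begin{equation}\label{new}
\begin{gathered}
\|Z_+\|_{(7)}+\|\tilde m_+\|_{(7)}\lessdot\gamma\eta^3,\\
|m_+-m|_\gamma+\|\Phi_+-\Phi\|_{(7)}+\gamma\|U_+-U\|_{(7)}\lessdot\gamma\eta^2 .
\end{gathered}
\end{equation}

\smallskip
\textbf{Part 4: New diagonal part and remainder.} By \eqref{LQ}, \eqref{new} and Lemma \ref{reg},
\[
\cL_+-\cL=\ii(a_+-a)D^p+Q_+-Q,\qquad \|a_+-a\|_{(8)}+|Q_+-Q|_{p-2;(8)}\lessdot\gamma\eta^2 .
\]
We have $e^{-X}\cN e^X=\cN-\int_0^1e^{-\theta X}R^oe^{\theta X}d\theta$ and $\tilde m+a_+-a=m_+-m+\tilde m_+$. Therefore
\[
\Psi_+^{-1}\cL_+\Psi_+=\cN+\ii(m_+-m+\tilde m_+)D^p+\diag R+R',
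\]
where
\begin{align*}
R'={}&(e^{-X}Re^X-R)-\int_0^1(e^{-\theta X}R^oe^{\theta X}-R^o)\,d\theta+\ii\tilde m\,e^{-X}[D^p,e^X-I]\\
&+\Psi_+^{-1}\big(\ii(a_+-a)[D^p,\Psi_+-I]+(Q_+-Q)\Psi_+\big).
\end{align*}
By \eqref{alg} and \eqref{yX}, $|R'|_{p-2;(8)}\lessdot\gamma\eta^2$. Define the real families
\[
r_k^+=r_k-\ii[R_{kk}],\qquad A_k^+=A_k-\ii\,\partial_{\bo}^{-1}T_KR_{kk}.
\]
By \eqref{cauchy}, their increments are $\lessdot\gamma\eta|k|^{p-2}$. The new remainder is $R_+=R'+(I-T_K)\diag R$, so $|R_+|_{p-2;(8)}\lessdot\gamma\eta^2$. Together with \eqref{new} and the bound on $\Psi_+-\Psi$, this proves the lemma.
\end{proof}

\subsection{Iteration and convergence}\label{sec:it}
Let $\gamma=C_1\ep$, with $C_1$ chosen below. We may assume $\gamma\le1$, since otherwise $\Pi_F=\emptyset$ will do. Start on $\Lambda_0=\Pi$ with $F_0=0$ and the state of size zero, whose error is zero. We shall choose $s_0$, densities $F_n$ and numbers $\sigma_n,K_n,\ep_n$. Put
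\[
s_{n+1}=s_n-10\sigma_n,\qquad \delta_n=\|F_{n+1}-F_n\|_{\cD_{s_n}}/\gamma,
\]
and let $B_n$ be as in Lemma \ref{step}. We need $20\sigma_n\le s_n\le1$ and
\begin{equation}\label{cond}
\delta_n^{1/3}+e^{-K_n\sigma_n}\le\ep_n,\qquad 3C_*B_n^\kappa\ep_n^{3/2}\le\ep_{n+1},\qquad \sum_nB_n^\kappa\ep_n\ \text{ small enough}.
\end{equation}
Under these conditions $\sum\delta_n\le1$, and by induction Lemma \ref{step} applies at every step, with $\cE_n\le\ep_n$ and $\eta_n\le2\ep_n$. It gives closed sets $\Lambda_{n+1}=(\Lambda_n)_+$, and states at consecutive distances at most $C_*B_n^\kappa\eta_n$. We put $\Pi_F=\bigcap_n\Lambda_n$.

\smallskip
\textbf{The Diophantine case.} Let $\kappa'=\kappa(1+2\tau_0)$, fix an integer $M\ge2\kappa'+r+3$, and let $q=3M+b_0$. Multiply $F$ by a fixed cutoff in $z$, supported in $(-1,1)^{d+1}$ and equal to $1$ on $[-\frac12,\frac12]^{d+1}$. With the operators of Lemma \ref{smooth}, take
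\[
\sigma_n=s_n/20,\qquad K_n=s_n^{-2},\qquad \ep_n=s_n^M,\qquad F_{n+1}=S_{2s_n}F .
\]
Then $s_n=2^{-n}s_0$, $B_n^\kappa\le Cs_n^{-\kappa'}$ and $\delta_n\le CC_1^{-1}2^{-3Mn}$. So \eqref{cond} holds if we take first $s_0$ small and then $C_1$ large.

Moreover $\sum s_n^{-r-2}B_n^\kappa\ep_n\le Cs_0$. By \eqref{cauchy}, $\Phi_n-\id$ and $U_n$ converge in $\|\cdot\|_{0,r+2}$ to limits $\Phi-\id$ and $U$ of norm $O(s_0)$. On the real domain $F_n\to F$ in $C^{b_0}$, so $\cF_{F,\Phi}(U)=0$. Hence $u=\cA_\Phi^{-1}U$ is a response solution, and $\|u\|_{C^r}\le1$ for small $s_0$.

Suppose that $F\in C^\infty$. Then $\delta_n$ and $e^{-K_n\sigma_n}$ decay faster than any power of $s_n$. If $\cE_n=O(s_n^{M'})$ with $M'\ge M$, Lemma \ref{step} gives $\cE_n=O(s_n^{3M'/2-\kappa'})$, and $3M'/2-\kappa'\ge M'+1$. So the errors and the consecutive distances also decay faster than any power of $s_n$. The states therefore converge at width $0$ with every polynomial weight, and $u\in C^\infty$.

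\smallskip
\textbf{The Bruno case.} Take $s_0=s/4$, $F_n=F$ for $n\ge1$, $K_n=(5/4)^nK_0$, and
\begin{gather*}
g_n=K_n^{1/2}+\ln\Delta(K_n),\qquad L_n=18\kappa\sum_{j\ge n}(3/4)^{j-n}g_j,\\
\ep_n=e^{-L_n},\qquad \sigma_n=2L_n/K_n+K_n^{-1/(2p)} .
\end{gather*}
Exchanging the order of summation gives $\sum L_n/K_n\le C\sum g_j/K_j$. By the Bruno condition this tends to $0$ as $K_0\to\infty$. For large $K_0$ we thus have $\sum\sigma_n\le s_0/40$, and so $s_n\ge3s_0/4\ge20\sigma_n$.

By construction $\ln B_n\le2g_n$, $L_n\ge18\kappa g_n$ and $L_{n+1}\le\frac43L_n$. Hence
\[
B_n^\kappa\le\ep_n^{-1/9},\qquad \ep_n^{4/3}\le\ep_{n+1},\qquad e^{-K_n\sigma_n}\le\ep_n^2,\qquad \ep_n\le e^{-\sqrt{K_n}}.
\]
Cauchy's estimate gives $\delta_0\le C(s)/C_1$, and $\delta_n=0$ for $n\ge1$. So \eqref{cond} holds if we take first $K_0$ and then $C_1$ large. The states converge at width $3s_0/4$ to a state with zero error, whose size tends to $0$ as $K_0\to\infty$. By Lemma \ref{comp}, the response solution $u=\big(U/(1+\beta_x)\big)\circ\Phi^{-1}$ satisfies $\|u\|_{s_0/2}\le1$ for large $K_0$.

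\smallskip
\textbf{Linear stability.} For $C^\infty$ or analytic $F$, passing to the limit in \eqref{state} gives $\Psi^{-1}\cL\Psi=\cN$. The operators $\Psi(\ph)$ and $\Psi(\ph)^{-1}=D\Psi(\ph)^\dagger D^{-1}$ are bounded on each $H^b$, uniformly in $\ph$. Let $h(t,x)$ solve the linearized equation. Define a new time $t'$ by $t=t'+\alpha(\omega t')/\lambda$, and put
\[
y(t')=\Psi(\omega t')^{-1}\big((1+\beta_x(\omega t',x))\,h(t,x+\beta(\omega t',x))\big).
\]
Then $\dot y_k+\ii\mu_k(\omega t')y_k=0$ with $\mu_k$ real. So $\|y(t')\|_{H^b}$ is constant, and it is uniformly equivalent to $\|h(t)\|_{H^b}$.

\section{Measure estimation}\label{sec:meas}

\begin{lemma}\label{meas}
In the setting of Lemma \ref{step}, $|\Lambda\setminus\Lambda_+|\le C\gamma\sigma$.
\end{lemma}

\begin{proof}
Suppose that \eqref{mel} fails for $(\ell,j,k)$ at some $\lambda\in\Lambda$. By \eqref{freq}, $|\omega\cdot\ell|\ge(\frac78-\frac1{20})w_{jk}$, and so $|\bo\cdot\ell|\ge w_{jk}/2$. By \eqref{gap} and $p\ge3$, this leaves at most $C\langle\ell\rangle$ pairs $(j,k)$ for each $\ell$.

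Since $\Lip(\bar\mu_j-\bar\mu_k)\le w_{jk}/8$, the difference quotients of $\lambda\mapsto\lambda\bo\cdot\ell+\bar\mu_j-\bar\mu_k$ on $\Lambda$ are at least $w_{jk}/4$ in modulus. So the set on which this inequality fails has diameter at most $8\gamma\sigma\langle\ell\rangle^{-\nu-2}$. Summing over $(\ell,j,k)$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{forced}]
The solutions were constructed in Section \ref{sec:it}. Lemma \ref{meas} gives $|\Pi\setminus\Pi_F|\le C\gamma\sum\sigma_n\le C\ep$. For the corollary we may assume that $\ep$ is small. The function $u/\sqrt\ep$ must solve \eqref{eq} with the density $\ep^{-1}P(\ph,x,\sqrt\ep z)-\ep^{-1/2}fz_0$. This density has size $O(\sqrt\ep)$, and the theorem applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Since $\bo\ne0$ and $|\Omega_k|\to\infty$, there are $\ell$, $k\neq0$ and $\lambda_0\in(\frac12,\frac32)$ with $\lambda_0\bo\cdot\ell+\Omega_k=0$. Let $u$ be a response solution, and put $y=\int_{\T^{\nu+1}}u\psi$. Multiplying $\cF(u)=0$ by $-k^{-1}\sin(\ell\cdot\ph+kx)$ and integrating by parts, we get
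\[
-(\lambda-\lambda_0)\frac{\bo\cdot\ell}k\,y=\int_{\T^{\nu+1}}\psi^2(\ep+3\ep'u^2)\ge\frac\ep2+3\ep'y^2\ge\sqrt{6\ep\ep'}\,|y| .
\]
Hence $y\neq0$ and $|\lambda-\lambda_0|\ge\sqrt{6\ep\ep'}\,|k|/|\bo\cdot\ell|$.
\end{proof}

\section{Necessity of the arithmetic conditions}\label{sec:nec}

If $\bo\cdot\ell_*$ is very small, the angle $\ell_*\cdot\ph$ is almost frozen. We choose a forcing that makes the leading coefficient depend on this angle. A high eigenvalue then sweeps a long interval, and meets a resonance for every $\lambda$. The difficulty is to show that the nonlinearity cannot compensate for this resonance. In this section the norms are those of \eqref{norm}, without parameters.

\subsection{An a priori estimate for arbitrary frequencies}
Let $b_1=2\nu+4$ and $b_2=b_1+p$, so that $r_*=3b_1+4b_2$. The next lemma combines the monotonicity in $1/\lambda$ exploited by Berti and Bolle \cite{BB} with a weak $L^1$ bound on resolvents, of the kind used in localization theory \cite{AM}.

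\begin{lemma}\label{apriori}
Let $G(\ph)$ be a symmetric differential operator in $x$ of order $2d$, with smooth coefficients independent of $\lambda$. Assume $(Gh,h)\ge\frac12\|h\|_{L^2}^2$ for $h$ of zero mean in $x$. For all $\bo\in\R^\nu$ and $\gamma'>0$ there is $E\subset\Pi$, with $|E|\le C(\nu)\gamma'$, such that
\[
\gamma'\|h\|_{0,-b_1}\le\|(\od+\partial_xG)h\|_{0,b_1}
\]
whenever $\lambda\in\Pi\setminus E$, $h$ has zero mean in $x$, and $\|h\|_{0,b_2}<\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal M=\partial_x^{-1}(\od+\partial_xG)$. Let $\pi_N$ project onto the modes $\xi=(\ell,k)$ with $|\xi|\le N$ and $k\ne0$. Then $\mathcal M_N=\pi_N\mathcal M\pi_N=\lambda V_N+G_N$, where $V_N=\diag(\bo\cdot\ell/k)$ and $G_N\ge\frac12$. Thus
\[
\mathcal M_N^{-1}=\lambda^{-1}G_N^{-1/2}\big(\lambda^{-1}+G_N^{-1/2}V_NG_N^{-1/2}\big)^{-1}G_N^{-1/2}.
\]
By the spectral theorem, each entry has the form $\lambda^{-1}\sum_ia_i/(\lambda^{-1}-x_i)$, with $x_i$ real and $\sum|a_i|\le2$. Boole's identity \cite{L} states that
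\[
\Big|\Big\{x\in\R:\Big|\sum_i\frac{a_i}{x-x_i}\Big|>y\Big\}\Big|=\frac2y\sum_ia_i\qquad(a_i\ge0,\ y>0).
\]
Split the complex $a_i$ into four nonnegative parts. It follows that each entry exceeds $y$ in modulus only on a subset of $\Pi$ of measure at most $C/y$. So outside a set $E_N$ of measure at most $C(\nu)\gamma'$, the matrix $\mathcal M_N$ is invertible and
\[
\gamma'|(\mathcal M_N^{-1})_{\xi\xi'}|\le c(\nu)\langle\xi\rangle^{\nu+2}\langle\xi'\rangle^{\nu+2}\quad\text{for all }\xi,\xi',
\]
where $c(\nu)^{-1}=\sum_\xi\langle\xi\rangle^{-\nu-2}$. This gives $\gamma'\|\pi_Nh\|_{0,-b_1}\le\|\mathcal M_N\pi_Nh\|_{0,b_1}$.

Let $E=\liminf E_N$. By Fatou's lemma $|E|\le C(\nu)\gamma'$. For $\lambda\notin E$ the last inequality holds for infinitely many $N$. Pass to the limit and use $\|\mathcal Mh\|_{0,b_1}\le\|\partial_x\mathcal Mh\|_{0,b_1}$.
\end{proof}

\subsection{High eigenvalues}
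Let $H_P$ be the Hamiltonian with $f=0$. Let $G_\theta$ be its Hessian at $\theta v$, with $v$ as in (Q). For small real $\theta$ we have $G_\theta\ge\frac12$ on functions of zero mean. Define $\hat\beta_\theta$ by \eqref{hat} from the leading coefficient of $G_\theta$, and put $y_\theta(x)=x+\hat\beta_\theta(x)$.

\begin{lemma}\label{eig}
For all large integers $k$ and all small real $\theta$, there are a real number $\mu(\theta)$, continuous in $\theta$, and a smooth function $\psi_\theta$ of zero mean with $\partial_xG_\theta\psi_\theta=\ii\mu(\theta)\psi_\theta$. Uniformly in $k$ and $\theta$, they satisfy $|\psi_\theta|\le C$ and
\[
|\mu(\theta)-\fm(\theta)k^p|\le Ck^{p-2},\qquad
\int_\T\psi_\theta e^{-\ii ky_\theta}dx=1,\qquad \Big|\int_\T\psi_\theta e^{\ii ky_\theta}dx\Big|\le\frac Ck .
\]
\end{lemma}

\begin{proof}
Let $\cA\chi=(\partial_xy_\theta)\,\chi\circ y_\theta$. Section \ref{sec:reg}, applied with no dependence on $\ph$, gives $\cA^{-1}\partial_xG_\theta\cA=\ii(\fm(\theta)D^p+S)$. Here $S$ is a differential operator of order at most $p-2$, with coefficients smooth in $(\theta,x)$, and its range consists of functions of zero mean.

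Put $\|\chi\|_*=\sum_{j\ne0}(1+|j|/k)^{p-2}|\chi_j|$, so that $\sum_j|(S\chi)_j|\le Ck^{p-2}\|\chi\|_*$. On the set where $\chi_k=1$ and $\|\chi-e^{\ii kx}\|_*\le1$, consider the map
\[
\chi\longmapsto e^{\ii kx}-\sum_{j\ne0,k}\frac{(S\chi)_j}{\fm(\theta)(j^p-k^p)-(S\chi)_k}\,e^{\ii jx}.
\]
For large $k$ the denominators are at least $c(|j|+k)^{p-1}$ in modulus. So the map takes values within $C/k$ of $e^{\ii kx}$, and its Lipschitz constant is at most $C/k$. Its fixed point $\chi$ depends continuously on $\theta$. It is an eigenfunction of $\fm(\theta)D^p+S$ with eigenvalue $\mu=\fm(\theta)k^p+(S\chi)_k$, and it is smooth by ellipticity.

Take $\psi_\theta=\cA\chi$. The two integrals in the statement equal $\chi_k$ and $\chi_{-k}$. Finally, $\mu$ is real because $0<(G_\theta\psi_\theta,\psi_\theta)=\mu\,(D^{-1}\psi_\theta,\psi_\theta)$.
\end{proof}

\subsection{Proof of Theorem \ref{nec}}
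We may assume $\bo_1\neq0$. By (Q) and analyticity, there is an integer $n_0\ge1$ with $|\fm(\theta)-1|\ge c|\theta|^{n_0}$ for small $\theta$. Below, $j\to\infty$ and the constants do not depend on $j$. Those written $C_\gamma$ may depend on $\gamma$.

\smallskip
\textbf{Part 1: The forcing.} For each $j$ we choose $\ell_*\in\Z^\nu$, an integer $k$ and a number $\delta'>0$. Write $L=|\ell_*|$ and $\eta=|\bo\cdot\ell_*|$.

In case (a), choose $\ell_*$ with $L\ge2$ and $\eta\le L^{-j^2}$. Put $k=L^j$ and $\delta'=k^{-j}$, so that $\eta\le\delta'$.

In cases (b) and (c), let $\ell_*$ run through the vectors in the hypothesis. Put $k=\lceil e^{6n_0sL}\rceil$ and $\delta'=\exp(-k^{p+2})$. Set
\[
\kappa_1=(p+1)(b_1+\nu+5),\qquad \kappa_2=2\kappa_1+2(p+3)(b_1+b_2).
\]
Fix $s>0$ so small that, for large $L$, we have $\eta\le k^{-\kappa_2}$ in case (b) and $\eta\le\delta'$ in case (c).

In all cases put $\delta=k^{-1/(2n_0)}$, $\theta(\ph)=\delta\cos(\ell_*\cdot\ph)$, $u_*=\theta(\ph)v(x)$, and
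\[
g=\sum_{|n|\le k^{p+1}}\cos\big(n\ph_1+ky_{\theta(\ph)}(x)\big),\qquad
f^{(l)}=\nabla H_P(u_*)+l\delta'g\quad(1\le l\le\lceil1/\gamma\rceil).
\]
Then $u_*\to0$ in $C^\infty$ and $\|g\|_{C^b}\le C_bk^{(p+1)(b+1)}$. So each $f^{(l)}$ tends to $0$ in $C^\infty$. For large $j$ we also have
\[
\|\partial_xg\|_{0,b_1}\le k^{\kappa_1},\qquad \|\od u_*\|_{0,b_1}\le\eta,\qquad \|u_*\|_{0,r_*}\le\gamma .
\]
In cases (b) and (c) we have $|\theta(\ph)|\le e^{-sL}$ and $|g|\le\exp(Ck^{p+1})$ on $\T_{2s}$. Hence $\|f^{(l)}\|_s\to0$ as well.

Set $s'=0$ in cases (a) and (c). The sets $\cS(f^{(l)},s',\gamma)$ are closed, by compactness. We claim that for large $j$ they are pairwise disjoint outside a set $E$ with $|E|\le C\gamma$. One of them then has measure at most $(C+1)\gamma$, and we take the corresponding forcing as $f_j$.

\smallskip
\textbf{Part 2: Small solutions are close to $u_*$.} Let $\cL_*=\od+\partial_xG_{\theta(\ph)}$. For small $u,u'$, write
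\[
\mathcal Q(u,u')=\partial_x\big(\nabla H_P(u)-\nabla H_P(u')-G_{\theta(\ph)}(u-u')\big).
\]
The power series of $P$ and the algebra property give
\begin{equation}\label{quad}
\|\mathcal Q(u,u')\|_{0,b_1}\le C_2\big(\|u-u_*\|_{0,b_2}+\|u'-u_*\|_{0,b_2}\big)\|u-u'\|_{0,b_2}.
\end{equation}
Let $E$ be the set of Lemma \ref{apriori} for $\cL_*$ and $\gamma'=4C_2\gamma$. Fix $\lambda\notin E$, and let $u$ be a response solution for $f^{(l)}$ with $\|u\|_{s',r_*}\le\gamma$. Then $h=u-u_*$ solves
\[
\cL_*h=l\delta'\partial_xg-\od u_*-\mathcal Q(u,u_*).
\]
H\"older's inequality gives $\|h\|_{0,b_2}\le\|h\|_{0,-b_1}^{3/4}\|h\|_{0,r_*}^{1/4}$, and in particular $\|h\|_{0,b_2}^2\le2\gamma\|h\|_{0,-b_1}$. So the quadratic term is absorbed in Lemma \ref{apriori}, and $\|h\|_{0,-b_1}\le C_\gamma(\eta+\delta'k^{\kappa_1})$. Interpolating again, we obtain
\begin{equation}\label{zeta}
\|u-u_*\|_{0,b_2}\le C_\gamma\zeta,\qquad \zeta=(\eta+\delta'k^{\kappa_1})^{3/4}.
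\end{equation}

\smallskip
\textbf{Part 3: The difference of two solutions.} Suppose that, for the same $\lambda$, there is also such a solution $u'$ for $f^{(l')}$ with $l'\neq l$. Now let $h=u-u'$. By \eqref{quad} and \eqref{zeta},
\begin{equation}\label{diff}
\cL_*h=(l-l')\delta'\partial_xg-\mathcal Q(u,u'),\qquad \|\mathcal Q(u,u')\|_{0,b_1}\le C_\gamma\zeta\|h\|_{0,b_2}.
\end{equation}
Split the Fourier series of $h$ at $\langle\xi\rangle=N$. Take $N^{r_*-b_2}=1/\delta'$ in cases (a) and (c), and $N=k^{p+3}$ in case (b). Since $\|h\|_{s',r_*}\le1$, for large $j$ we get
\[
\|h\|_{0,b_2}\le Y\|h\|_{0,-b_1}+\delta',\qquad Y=N^{b_1+b_2}.
\]
In cases (a) and (c) we have $Y=(\delta')^{-1/3}$, so $\zeta Yk^{\kappa_1}\le2(\delta')^{5/12}k^{2\kappa_1}$. In case (b) we have $\zeta Yk^{\kappa_1}\le2k^{-\kappa_2/4}$. In every case
\begin{equation}\label{zero}
\zeta Yk^{\kappa_1}\to0 .
\end{equation}
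Lemma \ref{apriori} and \eqref{diff} give $\|h\|_{0,b_2}\le C_\gamma Y(\delta'k^{\kappa_1}+\zeta\|h\|_{0,b_2})$. By \eqref{zero} the last term can be absorbed, so
\begin{equation}\label{hsmall}
\|h\|_{0,b_2}\le C_\gamma Yk^{\kappa_1}\delta' .
\end{equation}

\smallskip
\textbf{Part 4: The resonance.} Let $\omega'$ be the orthogonal projection of $\bo$ onto $\ell_*^\perp$. Its Euclidean distance from $\bo$ is at most $\eta$, so $\omega_1'\to\bo_1\neq0$. By Lemma \ref{eig},
\[
|\mu(\delta)-\mu(0)|\ge ck^{p-1/2}-Ck^{p-2}\to\infty .
\]
By continuity there are $\theta_*\in[0,\delta]$ and $n\in\Z$ with $\lambda\omega_1'n+\mu(\theta_*)=0$. Here $|n|\le Ck^p\le k^{p+1}$.

Let $\Sigma$ be a coset of the group $\{\ph\in\T^\nu:\ell_*\cdot\ph=0\}$ on which $\theta(\ph)=\theta_*$. Its Haar probability measure is invariant under the flow of $\omega'$. In particular $e^{\ii n'\ph_1}$ has zero mean on $\Sigma$ for $n'\ne0$. With $\psi=\psi_{\theta_*}$, define
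\[
\mathcal T(w)=\int_\Sigma\int_\T e^{-\ii n\ph_1}\,\overline{\partial_x^{-1}\psi(x)}\;w(\ph,x)\,dx\,d\ph .
\]
Then $|\mathcal T(w)|\le C\|w\|_{0,0}$. Since $G_{\theta_*}$ is symmetric and $h$ has zero mean in $x$, integration by parts gives
\[
\mathcal T\big(\lambda\omega'\cdot\partial_\ph h+\partial_xG_{\theta(\ph)}h\big)=\ii\big(\lambda\omega_1'n+\mu(\theta_*)\big)\mathcal T(h)=0 .
\]
Hence $|\mathcal T(\cL_*h)|\le C\eta\|h\|_{0,b_2}$. On the other hand, Lemma \ref{eig} gives
\[
|\mathcal T(\partial_xg)|=\frac12\Big|\int_\T\bar\psi\,\big(e^{\ii ky_{\theta_*}}+e^{-\ii ky_{\theta_*}}\big)dx\Big|\ge\frac13 .
\]
Apply $\mathcal T$ to \eqref{diff}, and use $\eta\le\zeta$ and \eqref{hsmall}. We obtain
\[
\delta'/3\le C_\gamma(\eta+\zeta)\|h\|_{0,b_2}\le C_\gamma\zeta Yk^{\kappa_1}\delta' .
\]
For large $j$, independently of $\lambda$, this contradicts \eqref{zero}. The claim and the theorem follow. \qed

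\section{Technical lemmas}\label{sec:tech}

\begin{lemma}[Change of variables]\label{comp}
Let $0<\sigma<s\le1$ and $N\le\nu+1$. Let $w:\T^N\to\R^N$ be a family with $\max_i\|w_i\|_{s,1}\le\sigma/(4s)$. Then $\id+w$ is a diffeomorphism of $\T^N$. If $\phi$ is this map or its inverse, and $\sigma\le s'\le s$, then
\[
\|g\circ\phi-g\|_{s'-\sigma}\le C\sigma^{-\kappa}\|g\|_{s'}\max_i\|w_i\|_s,\qquad
\|g\circ\phi\|_{s'-\sigma}\le C\sigma^{-\kappa}\|g\|_{s'} .
\]
\end{lemma}

\begin{proof}
Work on the universal cover, with the maximum norm. On $\T_s$ the map $w$ has Lipschitz constant at most $\sigma/(4s)\le\frac14$. It is real at real points, so $|\im w|\le\sigma/4$. For $\zeta\in\T_{s-\sigma/4}$, the map $\zeta'\mapsto\zeta-w(\zeta')$ is therefore a contraction of $\T_s$. This gives a holomorphic inverse $\id+\tilde w$ with $\tilde w=-w\circ(\id+\tilde w)$. From this identity, $|\im\tilde w|\le\sigma/4$ and $|\tilde w_j(\zeta)|_\gamma\le3\max_i\|w_i\|_s$.

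For $\zeta\in\T_{s'-\sigma/2}$, the segment from $\zeta$ to $\phi(\zeta)$ lies in $\T_{s'-\sigma/4}$. There the derivatives of $g$ of order at most two are bounded by $C\sigma^{-2}\|g\|_{s'}$. Integrating along the segment gives
\[
|g(\phi(\zeta))-g(\zeta)|_\gamma\le C\sigma^{-2}\|g\|_{s'}\max_i\|w_i\|_s .
\]
Passing to Fourier coefficients at width $s'-\sigma$ costs a factor $C\sigma^{-N}$. This proves the first estimate, which implies the second.
\end{proof}

The last lemma is the approximation theorem of Jackson, Moser and Zehnder; see \cite[Lemma 3]{S}.

\begin{lemma}[Analytic approximation]\label{smooth}
There are convolution operators $S_s$, $0<s\le1$, which map bounded continuous functions on $\R^N$ to entire functions and preserve reality and periodicity. For integers $0\le b<q$, they satisfy
\[
\|S_sF\|_{C^b(|\im\zeta|\le s)}\le C\|F\|_{C^q},\qquad
\|S_sF-S_{s/2}F\|_{C^b(|\im\zeta|\le s/2)}\le Cs^{q-b}\|F\|_{C^q},
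\]
and $\|S_sF-F\|_{C^b(\R^N)}\le Cs^{q-b}\|F\|_{C^q}$, with $C=C(N,q)$.
\end{lemma}

\end{document}
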